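\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}
\newtheorem*{claim*}{Claim}
\newtheorem{Main}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dist}{\mathrm{d}_X}
\newcommand{\ud}{\bar d}
\newcommand{\eps}{\varepsilon}

\title{IC-rigidity for abelian actions via sweeping out}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action of a discrete group on a compact metric space $X$ is \textit{IC-rigid} if every invariant random compact subset of $X$ is almost surely finite or equal to $X$. Answering a question of Kra and Schmieding, Kanigowski, Kasprzak and Lorenzo-Laguno proved that mixing rank-one $\Z$-actions have this property. Their proof goes through mixing of all orders and limits of higher-order joinings.

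We give a short, self-contained proof which uses only ordinary mixing, Chebyshev's inequality and a count on a single interval. We also recover their other two families of examples, actions of direct sums of finite abelian groups and horocycle flows, and their general criteria, with every hypothesis on $N$-tuples reduced to a hypothesis on pairs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact second countable amenable group, and let $X$ be a compact metric space with a continuous $G$-action. Then $G$ also acts on the hyperspace $\K(X)$ of nonempty compact subsets of $X$, and the dynamics of this second action has been investigated since the 1970s \cite{BS75,Gla79}. Kra and Schmieding \cite{KS26a} began the study of its invariant probability measures, which they named \textit{invariant random compacts} (IRCs).

Two kinds of IRC are always available: the point mass at $X$, and the random finite sets that come from invariant measures on powers of $X$. For discrete $G$, the action is called \textit{IC-rigid} if there are no others, in the sense that for every IRC almost every set is finite or equal to $X$. The examples in \cite{KS26a} are actions of highly noncommutative groups, which led to the following problem.

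\begin{question*}
Can an abelian group, and in particular $\Z$, act IC-rigidly on an infinite space?
\end{question*}

Kanigowski, Kasprzak and Lorenzo-Laguno \cite{KKL26} showed that it can, and gave three families of examples. The purpose of this note is to prove their results more simply. The principal one concerns $\Z$-actions.

\begin{Main}\label{main:rk}
Every mixing rank-one subshift is IC-rigid.
\end{Main}

Infinite examples of such subshifts exist by \cite{Orn72}. The proof in \cite{KKL26} starts from the theorem that they are mixing of all orders \cite{Kal84,Ryz93}. It passes to weak$^*$ limits of off-diagonal joinings of high order and, following King \cite{Kin88}, uses ergodicity to identify these with limits of empirical measures. The outcome is then fed into a characterization of IC-rigidity obtained from the ergodic decomposition and the pointwise ergodic theorem on $\K(X)$.

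None of these steps is needed below. From \cite{KKL26} we keep two elementary observations: a point of the subshift is determined by the places where it shows the $n$-th generating word $\omega_n$, and frequencies inside $\omega_n$ are controlled by the invariant measure. To these we add two ingredients. The first is Friedman's observation \cite{Fri83} that in a mixing system \emph{any} $M$ distinct translates of a set of positive measure nearly cover the space, once $M$ is large. The second is a selection rule. Among the copies of $\omega_n$ shown by the points of a compact set $K$, we keep only the $M$ that start closest to the origin on each side. These two families account for all the times in $[0,|\omega_n|)$ at which $K$ looks large. This gives a bound that is uniform in $K$ and arbitrarily small, and so can be integrated directly against any IRC.

The second family consists of Danilenko's $(C,F)$-actions \cite{Dan06}. Here Friedman's observation applies with no selection at all.

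\begin{Main}\label{main:sum}
If $G_1,G_2,\ldots$ are nontrivial finite abelian groups, then $\bigoplus_{i\geq1}G_i$ has a mixing IC-rigid action on a Cantor set.
\end{Main}

For non-discrete groups, the definition in \cite{KKL26} replaces finite sets by finite unions of compact pieces of central orbits (see Definition \ref{def:IC}). The third family consists of flows.

\begin{Main}\label{main:horo}
For every maximal nonarithmetic cocompact lattice $\Gamma<\PSL_2(\R)$, the horocycle flow on $\PSL_2(\R)/\Gamma$ is IC-rigid.
\end{Main}

There are also two general criteria in \cite{KKL26}, both of which assume mixing and minimal self-joinings of all orders. The next statement contains both of them and involves only pairs of points.

\begin{Main}\label{main:crit}
Let $(X,G,\mu)$ be minimal, uniquely ergodic and mixing, with $2$-fold minimal self-joinings and without weakly asymptotic pairs. Suppose that $G$ is countable, or that each point of $X\times X$ is generic for an ergodic measure. Then $(X,G)$ is IC-rigid.
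\end{Main}

The remaining theorem of \cite{KKL26} says that their criterion cannot be met by infinite systems of finitely generated abelian groups. It is not a statement about IC-rigidity, and we do not revisit it.

Second moment estimates have long been used to show that the images of an infinite set become dense \cite{AP92,BP93}. They were recently applied to IC-rigidity by Kra and Schmieding \cite{KS26b} for actions on tori, and by Fish and Sanadhya \cite{FS26}, who proved a general pair-correlation criterion. We deduce Theorems \ref{main:horo} and \ref{main:crit} from a variant of that criterion. With the usual averages over $[0,N)$, the criterion does not give Theorem \ref{main:rk}: an infinite mixing rank-one subshift contains infinitely many points that end in zeros, and these are fully correlated with each other.

\subsection*{Plan of the paper}

Section \ref{sec:prelim} fixes the definitions, and Section \ref{sec:sweep} contains the sweeping out lemma. Theorem \ref{main:rk} is proved in Section \ref{sec:rk}; from the earlier sections it needs only \eqref{eq:red}, \eqref{eq:avg} and Lemma \ref{lem:sweep}. We prove Theorem \ref{main:crit} in Section \ref{sec:pairs}, Theorem \ref{main:horo} in Section \ref{sec:horo}, and Theorem \ref{main:sum} in Section \ref{sec:sum}. The only deep results we use are the classical theorems on horocycle flows quoted in Section \ref{sec:horo}, and they enter only in Theorem \ref{main:horo}.

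\section{Preliminaries}\label{sec:prelim}

\subsection{Mixing and joinings}

Write $Z(G)$ for the center of $G$ and $m$ for a left Haar measure, and fix a left F\o lner sequence $(F_n)$ of compact sets. The upper density of a Borel set $D\subset G$ is $\ud(D)=\limsup_n m(D\cap F_n)/m(F_n)$. A point $p$ of a compact $G$-space is \textit{generic} for a measure $\lambda$ if its empirical measures $m(F_n)^{-1}\int_{F_n}\delta_{gp}\,dm(g)$ converge weakly$^*$ to $\lambda$. Every limit point of the empirical measures is invariant. Hence if the action is \textit{uniquely ergodic}, meaning that it has just one invariant probability measure, then all points are generic for that measure.

Let $\mu$ be an invariant Borel probability measure on $X$.

\begin{defn}[Mixing]
The system $(X,G,\mu)$ is mixing if $\mu(A\cap g^{-1}B)\to\mu(A)\mu(B)$ as $g\to\infty$, for all Borel sets $A,B\subset X$.
\end{defn}

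For $z\in Z(G)$, let $\Gr(z)=\{(x,zx):x\in X\}$, and let $\Delta_z$ be the image of $\mu$ under $x\mapsto(x,zx)$.

\begin{defn}[Minimal self-joinings]
The system has $2$-fold minimal self-joinings if every ergodic measure for the diagonal action on $X\times X$ whose two marginals are $\mu$ equals $\mu\times\mu$ or $\Delta_z$ for some $z\in Z(G)$.
\end{defn}

\subsection{IC-rigidity}

Give $\K(X)$ the Hausdorff metric. An IRC is a $G$-invariant Borel probability measure on $\K(X)$. Let $\K_G(X)$ be the family of all sets $I_1x_1\cup\dots\cup I_rx_r$, where $r\geq1$, $x_i\in X$, and the $I_i\subset Z(G)$ are nonempty and compact. This family is invariant. It is also Borel, being a countable union of continuous images of compact spaces $(X\times\K(C))^r$ with $C\subset Z(G)$ compact. For discrete $G$ it is simply the family of nonempty finite sets.

\begin{defn}[\cite{KS26a,KKL26}]\label{def:IC}
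The action is IC-rigid if every IRC gives measure one to $\K_G(X)\cup\{X\}$.
\end{defn}

Let $\mathcal U$ be a countable base of nonempty open subsets of $X$. A compact set other than $X$ misses some member of $\mathcal U$. So IC-rigidity means that
\begin{equation}\label{eq:red}
\nu\{K\notin\K_G(X):K\cap U=\emptyset\}=0\qquad\text{for every IRC $\nu$ and every }U\in\mathcal U.
\end{equation}
Moreover, if $\nu$ is an IRC, $E\subset\K(X)$ is Borel, and $F\subset G$ is compact with $m(F)>0$, then invariance and Fubini's theorem give
\begin{equation}\label{eq:avg}
\nu(E)=\int\frac{m\{g\in F:gK\in E\}}{m(F)}\,d\nu(K).
\end{equation}
The following consequence appears, in slightly different settings, in \cite{KS26b,FS26}.

\begin{lem}\label{lem:dens}
Suppose that $\ud\{g:gK\cap U=\emptyset\}=0$ for every $U\in\mathcal U$ and every $K\in\K(X)\setminus\K_G(X)$. Then the action is IC-rigid.
\end{lem}

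\begin{proof}
Apply \eqref{eq:avg} with $F=F_n$ to the set $E$ in \eqref{eq:red}. The integrand vanishes for $K\in\K_G(X)$ and tends to zero for all other $K$. By dominated convergence, $\nu(E)=0$.
\end{proof}

\section{An auxiliary sweeping out lemma}\label{sec:sweep}

For $G=\Z$, the next lemma is Friedman's result that mixing transformations are \textit{uniformly sweeping out} \cite{Fri83}. The computation goes back to Blum and Hanson \cite{BH60}.

\begin{lem}\label{lem:sweep}
Let $G$ be a discrete abelian group, let $(X,G,\mu)$ be mixing, and let $\mu(U)>0$. For every $\eps>0$ there is an integer $M\geq1$ such that every finite $S\subset G$ with $\#S\geq M$ satisfies
\[
\mu\{y:sy\notin U\text{ for all }s\in S\}\leq\eps.
\]
\end{lem}

\begin{proof}
Let $f=\mathbf 1_U/\mu(U)-1$. By mixing, the set $C$ of those $g\in G$ with $\int f(gy)f(y)\,d\mu(y)>\eps/2$ is finite. On the set in the statement we have $f(sy)=-1$ for all $s\in S$, so its measure is at most
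\[
\int\Big(\frac1{\#S}\sum_{s\in S}f(sy)\Big)^2d\mu(y)
=\frac1{(\#S)^2}\sum_{s,s'\in S}\int f\big((s-s')y\big)f(y)\,d\mu(y)
\leq\frac\eps2+\frac{\#C\,\|f\|_2^2}{\#S}.
\]
This is at most $\eps$ when $\#S$ is large.
\end{proof}

\section{Mixing rank-one subshifts are IC-rigid}\label{sec:rk}

In this section we prove Theorem \ref{main:rk}.

\subsection{Rank-one subshifts}

We work with the same symbolic definition as \cite{Kal84,KKL26}. Given integers $q_n\geq1$ and $a_{n,j}\geq0$, define words by
\[
\omega_0=1,\qquad \omega_n=\omega_{n-1}0^{a_{n,1}}\,\omega_{n-1}0^{a_{n,2}}\cdots\omega_{n-1}0^{a_{n,q_n}},
\]
and assume that their lengths $h_n$ tend to infinity. The subshift $X\subset\{0,1\}^\Z$ consists of the sequences each of whose finite subwords occurs in some $\omega_n$. The shift is $(\sigma y)_i=y_{i+1}$. For a word $w$, the cylinder $[w]$ is the set of $y\in X$ in which $w$ occurs starting at position $0$. For $K\subset X$, we write $K[a,b]$ for the set of words $y_a\cdots y_b$ with $y\in K$.

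Fix $x\in X$ lying in all the cylinders $[\omega_n]$. The invariant measure $\mu$ is given on clopen sets by
\begin{equation}\label{eq:mu}
\mu(D)=\lim_{N\to\infty}\frac1{h_N}\#\{i\in[0,h_N):\sigma^ix\in D\}.
\end{equation}
As usual, we exclude the degenerate case in which $\mu$ is the point mass at the zero sequence. Thus
\[
c:=\mu([1])>0.
\]

For $N\geq n$, the word $\omega_N$ is a concatenation of copies of $\omega_n$ and zeros. This has two consequences.

\begin{lem}\label{lem:ones}
For every $n$ and every $y\in X$, each symbol $1$ of $y$ lies inside an occurrence of $\omega_n$ in $y$.
\end{lem}

\begin{proof}
Suppose $y_i=1$. The word $y_{i-h_n}\cdots y_{i+h_n}$ occurs in some $\omega_N$ with $N\geq n$. There its middle symbol belongs to a copy of $\omega_n$, and this copy is contained in the word.
\end{proof}

\begin{lem}\label{lem:levels}
For every $n$ and every clopen set $D\subset X$,
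\[
\#\{t\in[0,h_n):\sigma^t[\omega_n]\subset D\}\leq h_n\,\mu(D)/c.
\]
In particular, every nonempty cylinder has positive measure.
\end{lem}

\begin{proof}
Call the set on the left $T$. For $N\geq n$, let $P$ be the set of starting positions of the copies of $\omega_n$ in the above concatenation for $\omega_N$. The sums $p+t$, with $p\in P$ and $t\in T$, are distinct elements of $[0,h_N)$, and $\sigma^{p+t}x\in D$ for each of them. Also $h_n\,\#P$ is at least the number of ones in $\omega_N$. Therefore
\[
\#T\cdot\#\{i\in[0,h_N):x_i=1\}\leq h_n\,\#T\,\#P\leq h_n\,\#\{i\in[0,h_N):\sigma^ix\in D\}.
\]
Divide by $h_N$ and use \eqref{eq:mu}. For the last assertion, if $[w]\neq\emptyset$ then $w$ occurs in some $\omega_n$, so $T\neq\emptyset$ for this $n$ and $D=[w]$.
\end{proof}

\subsection{Proof of Theorem \ref{main:rk}}

The key estimate says that a compact set can only rarely look large and miss a given cylinder at the same time.

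\begin{prop}\label{prop:count}
Let $X$ be a mixing rank-one subshift, let $w$ be a word of length $k$ with $[w]\neq\emptyset$, and let $\eps>0$. There is an integer $M$ such that the clopen sets
\[
E_\ell=\big\{K\in\K(X):K\cap[w]=\emptyset\ \text{ and }\ \#K[-\ell,\ell]>4^M\big\},\qquad \ell\geq1,
\]
satisfy, for every $K\in\K(X)$ and every $n$,
\[
\#\{t\in[0,h_n):\sigma^tK\in E_\ell\}\leq\eps h_n+2M(2\ell+k).
\]
\end{prop}

\begin{proof}
Since $\mu([w])>0$, Lemma \ref{lem:sweep} provides $M$ such that for every $S\subset\Z$ with $\#S=M$, the clopen set
\[
D_S=\{y\in X:\sigma^{-r}y\notin[w]\text{ for all }r\in S\}
\]
has measure at most $c\eps/2$.

Fix $K$, $n$ and $\ell$, and write $h=h_n$. Let $R$ be the set of $r\in\Z$ such that $\omega_n$ occurs at position $r$ in some point of $K$. Let $S^-$ consist of the $M$ largest elements of $R\cap(-\infty,0]$, and let $S^+$ consist of the $M$ smallest elements of $R\cap[1,\infty)$. If one side has fewer than $M$ elements, we leave the corresponding set undefined and ignore it. Call $t\in[0,h)$ \textit{bad} if $\sigma^tK\in E_\ell$.

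\begin{claim*}
If $t$ is bad, then for $S=S^-$ or $S=S^+$ we have $-\ell\leq t-r<h+\ell$ for all $r\in S$.
\end{claim*}

\begin{proof}
An occurrence of $\omega_n$ at position $r$ meets $[t-\ell,t+\ell]$ exactly when $r$ lies in the interval $J=(t-\ell-h,\,t+\ell]$. By Lemma \ref{lem:ones}, the restriction of $y\in K$ to $[t-\ell,t+\ell]$ is determined by the set of positions in $J$ at which $\omega_n$ occurs in $y$, and this is a subset of $R\cap J$. Hence
\[
4^M<\#K[t-\ell,t+\ell]\leq2^{\#(R\cap J)},
\]
so $J$ contains more than $2M$ elements of $R$. At least $M$ of them lie in $(-\infty,0]$, or at least $M$ lie in $[1,\infty)$. As $J$ is an interval containing $0$ and $1$, it contains $S^-$ in the first case and $S^+$ in the second.
\end{proof}

Discard all $t$ such that $t-r\in[-\ell,0)\cup(h-k,h+\ell)$ for some $r\in S^-\cup S^+$. This removes at most $2M(2\ell+k)$ integers. Let $t$ be a bad time that remains, and take $S$ from the Claim. Then
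\[
0\leq t-r\leq h-k\qquad\text{for all }r\in S.
\]
For each $r\in S$, some $y\in K$ shows $\omega_n$ at position $r$, and this copy covers $[t,t+k)$. Since $\sigma^tK$ misses $[w]$, the word $w$ does not occur in $y$ at position $t$. So it does not occur in $\omega_n$ at position $t-r$, that is, $\sigma^{t-r}[\omega_n]\cap[w]=\emptyset$. As this holds for all $r\in S$,
\[
\sigma^t[\omega_n]\subset D_S.
\]
By Lemma \ref{lem:levels}, for each of the two choices of $S$ this inclusion holds for at most $\eps h/2$ values of $t\in[0,h)$. Adding the discarded times gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:rk}]
Let $\nu$ be an IRC, and take $w$, $\eps$, $M$ and $E_\ell$ as in Proposition \ref{prop:count}. By \eqref{eq:avg} with $F=[0,h_n)$,
\[
\nu(E_\ell)\leq\eps+\frac{2M(2\ell+k)}{h_n}.
\]
Letting $n\to\infty$ gives $\nu(E_\ell)\leq\eps$. The sets $E_\ell$ increase with $\ell$, and their union contains every infinite $K$ that misses $[w]$. Since $\eps$ is arbitrary,
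\[
\nu\{K:K\text{ is infinite and }K\cap[w]=\emptyset\}=0.
\]
By invariance, the same holds for every translate $\sigma^j[w]$. These translates form a countable base, so \eqref{eq:red} holds.
\end{proof}

Mixing was used only through Lemma \ref{lem:sweep}. Theorem \ref{main:rk} therefore holds for all rank-one subshifts that are uniformly sweeping out. Adams \cite{Ada93} showed that this property is strictly weaker than mixing, even for rank-one transformations.

\section{Generic pairs and IC-rigidity}\label{sec:pairs}

We return to a general group $G$, with the aim of proving Theorem \ref{main:crit}.

\subsection{A criterion on pairs}

The following proof is the argument of Fish and Sanadhya \cite{FS26}, with their finite exceptional sets replaced by compact pieces of central orbits.

\begin{prop}\label{prop:pairs}
Let $(X,G,\mu)$ be uniquely ergodic and mixing, with $\mu$ of full support. Suppose that $(x,y)$ is generic for $\mu\times\mu$ whenever $y\notin Z(G)x$. Then the action is IC-rigid.
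\end{prop}

\begin{proof}
Let $U$ be a nonempty open set. Choose a continuous $f\colon X\to\R$ with $\int f\,d\mu=0$ and $f=-1$ outside $U$, and set
\[
\rho(x,y)=\lim_{n\to\infty}\frac1{m(F_n)}\int_{F_n}f(gx)f(gy)\,dm(g).
\]
If $y\notin Z(G)x$, this limit exists and is $0$ by hypothesis. If $y=zx$ with $z\in Z(G)$, it exists and equals $\int f\cdot(f\circ z)\,d\mu$ by unique ergodicity. By mixing, for each $\delta>0$ there is therefore a compact set $C\subset Z(G)$, containing the identity, such that $|\rho(x,y)|\leq\delta$ whenever $y\notin Cx$.

Let $K\in\K(X)\setminus\K_G(X)$. Finitely many sets $Cx_i$ with $x_i\in K$ cannot cover $K$, for then $K=\bigcup_iI_ix_i$ with $I_i=\{z\in C:zx_i\in K\}$ compact and nonempty. So for any $M$ we can pick $x_1,\ldots,x_M\in K$ successively with $x_j\notin Cx_i$ for $i<j$. If $gK\cap U=\emptyset$, then $\frac1M\sum_if(gx_i)=-1$. Averaging the square of this sum over $g\in F_n$ yields
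\[
\ud\{g:gK\cap U=\emptyset\}\leq\frac1{M^2}\sum_{i,j=1}^M\rho(x_i,x_j)\leq\delta+\frac{\|f\|_\infty^2}{M}.
\]
As $M$ and $\delta$ are arbitrary, Lemma \ref{lem:dens} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main:crit}}

\begin{defn}[Weakly asymptotic pairs, \cite{KKL26}]
Two distinct points $x,y\in X$ form a weakly asymptotic pair if $\dist(gx,gy)\to0$ as $g\to\infty$ within some set $D\subset G$ with $\ud(D)>0$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main:crit}]
Minimality gives $\mu$ full support. Let $y\notin Z(G)x$, and let $\lambda$ be a limit point of the empirical measures of $(x,y)$. By Proposition \ref{prop:pairs}, it suffices to show that $\lambda=\mu\times\mu$.

We first check, as in \cite{KKL26}, that $\lambda(\Gr(z))=0$ for every $z\in Z(G)$. Suppose that $\lambda(\Gr(z))=\alpha>0$, and let $D_j=\{g:\dist(gzx,gy)<1/j\}$. This is the set of times at which $(x,y)$ visits an open neighborhood of $\Gr(z)$. By the portmanteau theorem, there are $n_1<n_2<\cdots$ with $m(D_j\cap F_{n_j})\geq\frac\alpha2m(F_{n_j})$. The set $D=\bigcup_j(D_j\cap F_{n_j})$ has $\ud(D)\geq\alpha/2$, and outside the compact set $\bigcup_{i<j}F_{n_i}$ it is contained in $D_j$. So the distinct points $zx$ and $y$ are weakly asymptotic, contrary to assumption.

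By unique ergodicity, every ergodic measure on $X\times X$ has marginals $\mu$, and hence is $\mu\times\mu$ or some $\Delta_z$. If $(x,y)$ is generic for an ergodic measure, then that measure is $\lambda$, and $\lambda\neq\Delta_z$ because $\Delta_z(\Gr(z))=1$. If $G$ is countable, then $\lambda(\bigcup_z\Gr(z))=0$, so almost every ergodic component of $\lambda$ is $\mu\times\mu$. In both cases $\lambda=\mu\times\mu$.
\end{proof}

\section{Horocycle flows of maximal nonarithmetic lattices are IC-rigid}\label{sec:horo}

Let $\Gamma$ be as in Theorem \ref{main:horo}, let $X=\PSL_2(\R)/\Gamma$, and let $\mu$ be the Haar probability measure, which has full support. We take $G=\R$ acting by the horocycle flow, and $F_n=[0,n]$. We quote three classical results.

\begin{prop}[\cite{Fur73,Par53}]\label{prop:h1}
The flow is uniquely ergodic and mixing.
\end{prop}

\begin{prop}[\cite{Rat83}]\label{prop:h2}
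The flow has $2$-fold minimal self-joinings.
\end{prop}

\begin{prop}[\cite{Rat91}]\label{prop:h3}
For the diagonal flow on $X\times X$, which is unipotent, every point is generic for an ergodic measure whose support is the orbit closure of that point.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main:horo}]
Given $(x,y)$, let $\lambda$ be the measure from Proposition \ref{prop:h3}. By Propositions \ref{prop:h1} and \ref{prop:h2}, it is $\mu\times\mu$ or $\Delta_t$ for some $t\in\R$. In the second case $(x,y)\in\operatorname{supp}\lambda\subset\Gr(t)$, so $y$ lies on the orbit of $x$. Thus Proposition \ref{prop:pairs} applies.
\end{proof}

\section{Direct sums of finite abelian groups have IC-rigid actions}\label{sec:sum}

Let $G=\bigoplus_{i\geq1}G_i$ be as in Theorem \ref{main:sum}, written additively.

\subsection{Mixing $(C,F)$-actions}

The construction is taken from \cite{Dan06}. Given $0=k_0<k_1<\cdots$, put
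\[
F_n=\bigoplus_{i\leq k_n}G_i,\qquad H_n=\bigoplus_{k_n<i\leq k_{n+1}}G_i,
\]
so that $F_{n+1}=F_n\oplus H_n$ and $(F_n)$ is a F\o lner sequence. Given maps $s_n\colon H_n\to F_n$, put $C_{n+1}=\{s_n(u)+u:u\in H_n\}$. Let $X$ be the Cantor set $\prod_{n\geq1}C_n$, and let $\mu$ be the product of the uniform measures.

Each $C_{n+1}$ is a set of coset representatives for $F_n$ in $F_{n+1}$. So $\pi_n(x)=x_1+\dots+x_n$ identifies $C_1\times\dots\times C_n$ with $F_n$, and $\pi_n$ is uniformly distributed under $\mu$. For $g\in F_n$, define $gx$ by changing only the first $n$ coordinates of $x$, in such a way that
\[
\pi_n(gx)=g+\pi_n(x).
\]
The result does not depend on $n$, and we obtain an action of $G$ by $\mu$-preserving homeomorphisms, called a \textit{$(C,F)$-action}.

Danilenko \cite{Dan06} proved that such an action can be mixing of all orders. We need only mixing, for which we include a short proof. The idea of choosing the parameters at random is Ornstein's \cite{Orn72}.

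\begin{lem}\label{lem:exist}
The sequences $(k_n)$ and $(s_n)$ can be chosen so that the action is mixing.
\end{lem}

\begin{proof}
Suppose $F_n$ has been chosen, and let $\eta=1/((n+1)\#F_n)$. We want $k_{n+1}$ and $s_n$ such that
\begin{equation}\label{eq:flat}
\left|\frac{\#\{u\in H_n:s_n(u)-s_n(u+v)=a\}}{\#H_n}-\frac1{\#F_n}\right|\leq\eta\qquad\text{for all }a\in F_n,\ v\in H_n\setminus\{0\}.
\end{equation}
Choose the values of $s_n$ independently and uniformly in $F_n$. The count in \eqref{eq:flat} has mean $\#H_n/\#F_n$, and changing one value of $s_n$ changes it by at most $2$. By the bounded differences inequality \cite{McD89}, a function of $r$ independent variables with this last property deviates from its mean by more than $\eta r$ with probability at most $2e^{-\eta^2r/2}$. So \eqref{eq:flat} fails with probability at most $2\,\#F_n\,\#H_n\,e^{-\eta^2\#H_n/2}$, which is less than $1$ if $k_{n+1}$ is large.

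Now let $g=a+v\in F_{n+1}\setminus F_n$, with $a\in F_n$ and $v\in H_n\setminus\{0\}$. If $x_{n+1}=s_n(u)+u$, then $(gx)_{n+1}=s_n(u+v)+u+v$, and so
\[
\pi_n(gx)=\pi_n(x)+a+s_n(u)-s_n(u+v).
\]
Under $\mu$, the variable $u$ is uniform and independent of $\pi_n(x)$. By \eqref{eq:flat}, the probability of each value of $(\pi_n(x),\pi_n(gx))$ is within $\eta/\#F_n$ of $(\#F_n)^{-2}$. Hence
\[
|\mu(A\cap g^{-1}B)-\mu(A)\mu(B)|\leq\eta\,\#F_n=\frac1{n+1}
\]
whenever $A$ and $B$ depend only on the first $n$ coordinates. As $g\to\infty$ we have $n\to\infty$. This proves mixing for clopen sets, and the general case follows by approximation.
\end{proof}

\subsection{Proof of Theorem \ref{main:sum}}

By Lemma \ref{lem:exist}, the following proposition completes the proof.

\begin{prop}
Every mixing $(C,F)$-action of $G$ is IC-rigid.
\end{prop}

\begin{proof}
Let $U$ be a nonempty clopen set and $K$ an infinite compact set. The sizes of the sets $S_n=\pi_n(K)$ tend to infinity, and for large $n$ we have $U=\pi_n^{-1}(B_n)$ for some $B_n\subset F_n$. For $g\in F_n$, the set $gK$ then misses $U$ exactly when $g+S_n$ misses $B_n$. Since $\pi_n$ is uniformly distributed,
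\[
\frac{\#\{g\in F_n:gK\cap U=\emptyset\}}{\#F_n}=\mu\{y:(\pi_n(y)+S_n)\cap B_n=\emptyset\}=\mu\{y:sy\notin U\text{ for all }s\in S_n\}.
\]
This tends to zero by Lemma \ref{lem:sweep}, and Lemma \ref{lem:dens} applies.
\end{proof}

\end{document}
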